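\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}

\title[The enclosing-rectangle bound]{A Short Proof of the Enclosing-Rectangle Bound for the First Neumann Eigenvalue of Planar Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Sun and Wang proved that the first nonzero Neumann eigenvalue of a planar convex domain is at least that of its minimum-area enclosing rectangle, provided the rectangle has aspect ratio at most $\rho\approx0.443485$, and that equality holds only for the rectangle itself. We give a short proof of this theorem with the same threshold. We complete a square with one explicit vector field tangent to the boundary, and we obtain the sign of the remainder from Wirtinger's inequality. The argument yields the inequality and the equality case at the same time.
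\end{abstract}
\maketitle

\section{Introduction}

For a bounded open convex set $\Omega\subset\R^2$ with outer unit normal $\nu$, let $\mu_1(\Omega)$ be the least $\mu>0$ for which
\begin{equation}\label{eq:neumann}
-\Delta u=\mu u\quad\text{in }\Omega,\qquad
\partial_\nu u=0\quad\text{on }\partial\Omega
\end{equation}
has a nonzero weak solution $u\in H^1(\Omega)$. Such a solution, which we take to be real, is smooth in $\Omega$ and satisfies
\begin{equation}\label{eq:energy}
\int_\Omega u=0,\qquad \int_\Omega|\nabla u|^2=\mu_1(\Omega)\int_\Omega u^2 .
\end{equation}

The classical geometric bounds for $\mu_1$ are the upper bound of Szeg\H{o} and Weinberger in terms of the area \cite{Sze54,Wei56} and the lower bound $\pi^2/\diam(\Omega)^2$ of Payne and Weinberger \cite{PW60}. Amato, Bucur and Fragal\`a \cite{ABF24} and Wang and Xu \cite{WX24} improved the latter by a term depending on the width. One cannot obtain a lower bound simply by passing to a larger domain, because $\mu_1$ is not monotone under inclusion; see \cite{FK25,CFHLLS25} for the extent of this failure among convex sets.

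Li, Sun and Wang \cite{LSW26} found that such a comparison does hold when the larger domain is elongated and is a \emph{minimum-area enclosing rectangle}, that is, a rectangle of least area among those of all orientations that contain $\overline\Omega$. Let $\rho$ be the unique solution in $(0,1/2)$ of
\begin{equation}\label{eq:rho}
\pi\rho\cot(\pi\rho)=\frac14 .
\end{equation}
The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LSW26}}]\label{thm:main}
Suppose that a bounded open convex set $\Omega\subset\R^2$ has a minimum-area enclosing rectangle $R$ whose sides $L\ge W$ satisfy $W\le\rho L$. Then
\[
\mu_1(\Omega)\ge\frac{\pi^2}{L^2}=\mu_1(\Int R),
\]
with equality exactly when $\Omega=\Int R$.
\end{theorem}

\begin{remark}
The theorem fails for some trapezoids once $W/L$ exceeds a constant $r_*\approx0.457993$; see \cite[Appendix A]{LSW26}. We do not revisit these examples or the question of the best threshold.
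\end{remark}

The proof in \cite{LSW26} studies the flux of the means of a test function over vertical sections. It needs an analysis of this flux at the two ends of the domain, Hardy's inequality, a duality estimate on each section, a ground state representation with a drift estimate, and numerical bounds for $\rho$. The equality case is then read off from remainder terms. Three observations let us dispense with these steps.

First, the passage from two dimensions to one is a completion of a square with an explicit tangent field $X=(f(x),Y(x,y))$. It suffices to use compactly supported $f$, so the ends of the domain need no attention. Second, the one term of unfavorable sign, called the shear in \cite{LSW26}, is controlled by applying Wirtinger's inequality to $\theta z$ instead of $z$, for an explicit multiplier $\theta$. The resulting constant is good enough that we need to know nothing about $\rho$ beyond \eqref{eq:rho} and $\rho<1/2$. Third, the square that is left over is $\int_\Omega(u_x-f)^2$. If $\mu_1(\Omega)\le\pi^2/L^2$, it forces the eigenfunction to separate variables, and then $\Omega$ is the rectangle.

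Several ingredients come from \cite{LSW26}, and we prove them again here. They are the use of vertical sections, the contact estimate of Lemma~\ref{lem:contact}, the normalization of the flux by the square root of the height, and the product $g$ of the two gaps between $\Omega$ and the long sides of $R$. Moreover, $Y$ is a combination of the derivatives of the two profiles in \cite[Lemma 3.2]{LSW26}, and the right side of \eqref{eq:identity} is the quantity in \cite[(4.1)]{LSW26}. Completing a square with an auxiliary vector field is a classical device \cite{PS47,Her60}, and Rohleder \cite{Roh21} characterized $\mu_1$ by means of tangent fields. The computation \eqref{eq:multiplier} is the one behind the IMS localization formula \cite[Chapter 3]{CFKS87}.

Section~\ref{sec:prelim} fixes the notation and records the elementary facts we need. Section~\ref{sec:flux} introduces the vector field and proves the shear estimate, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

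\section{Preliminaries}\label{sec:prelim}

\subsection{Contact separation}

We choose coordinates and units in which $R=[0,1]\times[0,r]$, so that $r\le\rho<1/2$. By minimality, $\overline\Omega$ meets all four sides of $R$. Hence
\[
\Omega=\{(x,y):0<x<1,\ a(x)<y<b(x)\},
\]
where $a$ is convex, $b$ is concave, both are continuous on $[0,1]$ and locally Lipschitz in $(0,1)$, and $\min a=0$, $\max b=r$. We write
\[
h=b-a,\qquad \sigma=-h''=a''-b''.
\]
Thus $0<h\le r$ in $(0,1)$, and $\sigma$ is a nonnegative Radon measure on $(0,1)$.

Among all pairs $\alpha,\beta\in[0,1]$ with $a(\alpha)=0$ and $b(\beta)=r$, fix one with $|\beta-\alpha|$ least. Reflecting in the line $x=1/2$ if needed, we assume $\alpha\le\beta$. Note that $a$ is nonincreasing on $[0,\alpha]$ and nondecreasing on $[\alpha,1]$, while $b$ is nondecreasing on $[0,\beta]$ and nonincreasing on $[\beta,1]$.

\begin{lemma}\label{lem:contact}
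We have $d:=\beta-\alpha\le r^2<1/4$.
\end{lemma}

\begin{proof}
We may assume $d>0$. Let $\alpha<x_1<x_2<\beta$. By the choice of $\alpha$ and $\beta$, there is an $s$ with $0<s<\min\{a(x_1),\,r-b(x_2)\}$. Every $(x,y)\in\overline\Omega$ satisfies
\[
0\le x+sy\le1+sr,\qquad -sx_1\le y-sx\le r-sx_2 .
\]
Indeed, the lower bound for $y-sx$ is clear if $x\le x_1$, and otherwise it follows from $y\ge a(x_1)>s$. The upper bound is clear if $x\ge x_2$, and otherwise it follows from $y\le b(x_2)<r-s$. These inequalities define a rectangle, whose area must be at least $r$. Thus
\[
r\le\frac{(1+sr)\bigl(r-s(x_2-x_1)\bigr)}{1+s^2}\le r+sr^2-s(x_2-x_1),
\]
so $x_2-x_1\le r^2$. Now let $x_1\to\alpha$ and $x_2\to\beta$.
\end{proof}

\subsection{One-dimensional inequalities}

Call a function on $(0,1)$ \emph{admissible} if it is Lipschitz and has compact support. We use two standard inequalities. Wirtinger's inequality states that
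\begin{equation}\label{eq:wirtinger}
\pi^2\int_0^1z^2\le\int_0^1z'^2\qquad\text{for admissible }z.
\end{equation}
If $I$ is an interval with $|I|\le1$ and $v\in H^1(I)$ has mean $\bar v$, then Poincar\'e's inequality $\pi^2\int_I(v-\bar v)^2\le|I|^2\int_Iv'^2$ gives
\begin{equation}\label{eq:poincare}
\int_I(\pi^2v^2-v'^2)\le\pi^2|I|\,\bar v^2 .
\end{equation}

\subsection{The constant \texorpdfstring{$\rho$}{rho}}

Put $\gamma=\pi\rho<\pi/2$. By \eqref{eq:rho} and the bound $\sin\gamma\ge2\gamma/\pi$,
\[
2\gamma\tan\frac\gamma2=\frac{2\gamma}{\sin\gamma}-2\gamma\cot\gamma\le\pi-\frac12<\frac{11}4 .
\]
On $(0,\pi/2)$ the function $t\cot t$ decreases and $(\tan t)/t$ increases. Since $0<h\le r\le\rho$, it follows that
\begin{equation}\label{eq:coefficients}
\pi h\cot(\pi h)\ge\frac14,\qquad
0<\frac{2\pi}h\tan\frac{\pi h}2\le\frac{11}{4\rho^2}\le\frac{11}{4r^2}.
\end{equation}

\section{Flux inequalities}\label{sec:flux}

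For admissible $z$, set
\[
\E(z)=\int_0^1(z'^2-\pi^2z^2)\,dx+\int_{(0,1)}\frac{z^2}{2h}\,d\sigma .
\]

\subsection{The flux field}

Given an admissible $f$, define a vector field on $\Omega$ by
\begin{equation}\label{eq:field}
X=(f,Y),\qquad
Y(x,y)=f\,\frac{a'\sin\pi(b-y)+b'\sin\pi(y-a)}{\sin\pi h},
\end{equation}
where $f,a,b,h$ are functions of $x$. On almost every vertical section, $Y$ solves
\begin{equation}\label{eq:Y}
Y_{yy}=-\pi^2Y,\qquad Y|_{y=a}=fa',\qquad Y|_{y=b}=fb'.
\end{equation}
The last two conditions say that $X$ is tangent to $\partial\Omega$. Since $f$ has compact support, $X$ and $\Div X=f'+Y_y$ are bounded. We never differentiate $Y$ in $x$.

\begin{lemma}\label{lem:field}
For almost every $x$ and every $u\in H^1(\Omega)$,
\begin{equation}\label{eq:green}
\int_a^b\Div X\,dy=(hf)',\qquad
\int_\Omega(X\cdot\nabla u+u\Div X)=0 .
\end{equation}
Moreover, with $z=\sqrt h\,f$,
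\begin{multline}\label{eq:identity}
\int_\Omega\bigl((\Div X)^2-\pi^2|X|^2\bigr)
=\E(z)+\int_0^1\Bigl(\pi h\cot(\pi h)-\frac14\Bigr)\frac{h'^2}{h^2}\,z^2\,dx\\
-\int_0^1\frac{2\pi}h\tan\frac{\pi h}2\;a'b'z^2\,dx .
\end{multline}
\end{lemma}

\begin{proof}
For $u\in C^1(\R^2)$, the boundary conditions in \eqref{eq:Y} give
\[
\frac d{dx}\int_a^bfu\,dy=\int_a^b(fu)_x\,dy+\bigl[Yu\bigr]_{y=a}^{y=b}
=\int_a^b(X\cdot\nabla u+u\Div X)\,dy
\]
for almost every $x$. Taking $u=1$ proves the first identity in \eqref{eq:green}. Integrating in $x$ proves the second for $u\in C^1(\R^2)$, and hence for $u\in H^1(\Omega)$ by density.

By \eqref{eq:Y} and \eqref{eq:field},
\begin{align*}
\int_a^b(Y_y^2-\pi^2Y^2)\,dy=\bigl[YY_y\bigr]_{y=a}^{y=b}
&=\pi f^2\,\frac{(a'^2+b'^2)\cos\pi h-2a'b'}{\sin\pi h}\\
&=\pi f^2\Bigl(h'^2\cot\pi h-2a'b'\tan\frac{\pi h}2\Bigr).
\end{align*}
Since $\int_a^bY_y\,dy=fh'$, the remaining terms of the integrand contribute
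\begin{align*}
\int_a^b(f'^2+2f'Y_y-\pi^2f^2)\,dy&=hf'^2+2h'ff'-\pi^2hf^2\\
&=z'^2-\pi^2z^2+\frac12h'(f^2)'-\frac{h'^2}{4h}f^2 .
\end{align*}
Add the two formulas and integrate in $x$. As $\int h'(f^2)'\,dx=\int f^2\,d\sigma$ and $f^2=z^2/h$, the result is \eqref{eq:identity}.
\end{proof}

\subsection{The shear estimate}

Only the last term of \eqref{eq:identity} can be negative, and only where $a'b'>0$. Write $p=(a'b')_+$.

\begin{lemma}\label{lem:shear}
Every admissible $z$ satisfies
\[
\E(z)\ge\frac{11}{4r^2}\int_0^1pz^2\,dx .
\]
\end{lemma}

\begin{proof}
Define
\[
A=a\,\mathbf 1_{[\alpha,1]},\qquad B=(r-b)\,\mathbf 1_{[0,\beta]},\qquad
g=AB,\qquad \theta=1-\frac{2g}{r^2}.
\]
The functions $A$ and $B$ are continuous, with $A'=(a')_+$ and $B'=-(b')_+$. Hence $0\le A''\le a''$ and $0\le B''\le-b''$ as measures on $(0,1)$. Since $\alpha\le\beta$, the slopes $a'$ and $b'$ are never both negative, so $A'B'=-p$. Also $0\le A,B\le r-h\le r^2/(4h)$. Therefore
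\begin{equation}\label{eq:g}
g''=BA''+AB''-2p\,dx\le\frac{r^2}{4h}\,\sigma-2p\,dx .
\end{equation}

The function $g$ vanishes outside $(\alpha,\beta)$. On this interval, convexity gives
\[
A\le(x-\alpha)\min\Bigl\{a',\frac r{1-\alpha}\Bigr\},\qquad
B\le(\beta-x)\min\Bigl\{b',\frac r\beta\Bigr\}
\]
almost everywhere. We have $(x-\alpha)(\beta-x)\le d^2/4$ and $(1-\alpha)\beta\ge d$, and $d<1/4$ by Lemma~\ref{lem:contact}. Thus $g\le d^2p/4\le p/64$ and $g\le r^2d/4\le r^2/16$. Together with \eqref{eq:g}, these bounds show that on $(0,1)$,
\begin{equation}\label{eq:theta}
\frac78\le\theta\le1,\qquad
1-\theta^2\le\frac{4g}{r^2}\le\frac p{16r^2},\qquad
\theta\theta''\ge\frac{7p}{2r^2}\,dx-\frac\sigma{2h}.
\end{equation}

Now apply \eqref{eq:wirtinger} to $\theta z$ and integrate by parts:
\begin{equation}\label{eq:multiplier}
\pi^2\int\theta^2z^2\,dx\le\int\bigl(\theta^2z'^2+\theta'(\theta z^2)'\bigr)\,dx
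\le\int z'^2\,dx-\int\theta z^2\,d\theta'',
\end{equation}
where the last integral is taken against the measure $\theta''$. Inserting \eqref{eq:theta}, we obtain
\[
\E(z)\ge\Bigl(\frac72-\frac{\pi^2}{16}\Bigr)\frac1{r^2}\int_0^1pz^2\,dx .
\]
The lemma follows because $\pi^2<12$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the main theorem}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mu_1(\Int R)=\pi^2$, it is enough to assume $\mu:=\mu_1(\Omega)\le\pi^2$ and to prove that $\Omega=\Int R$. Let $u$ be an eigenfunction for $\mu$, and let $m=h^{-1}\int_a^bu\,dy$. Then $m\in L^2(h\,dx)$ and $\int_0^1hm\,dx=0$.

\emph{Step 1: completing the square.} Let $f$ be admissible and let $X$ be the field \eqref{eq:field}. By \eqref{eq:identity}, \eqref{eq:coefficients} and Lemma~\ref{lem:shear},
\begin{equation}\label{eq:positive}
\int_\Omega\bigl((\Div X)^2-\pi^2|X|^2\bigr)\ge0 .
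\end{equation}
Put $v=u+\pi^{-2}\Div X$. On almost every vertical section, $v$ belongs to $H^1$. By \eqref{eq:Y} and \eqref{eq:green}, its derivative and its mean there are
\[
v_y=u_y-Y,\qquad \bar v=m+\frac{(hf)'}{\pi^2h}.
\]
Expanding the squares and using the second identity in \eqref{eq:green}, we find
\begin{align*}
\int_\Omega\bigl((u_x-f)^2+v_y^2-\pi^2v^2\bigr)
&=\int_\Omega\Bigl(|\nabla u-X|^2-\pi^2\bigl(u+\pi^{-2}\Div X\bigr)^2\Bigr)\\
&=\int_\Omega\bigl(|\nabla u|^2-\pi^2u^2\bigr)
-\frac1{\pi^2}\int_\Omega\bigl((\Div X)^2-\pi^2|X|^2\bigr).
\end{align*}
This is nonpositive by \eqref{eq:energy} and \eqref{eq:positive}. Applying \eqref{eq:poincare} on each section, we conclude that
\begin{equation}\label{eq:key}
\int_\Omega(u_x-f)^2\le\pi^2\int_0^1\Bigl(m+\frac{(hf)'}{\pi^2h}\Bigr)^2h\,dx .
\end{equation}

\emph{Step 2: separation of variables.} A function $w\in L^2(h\,dx)$ is orthogonal to the subspace $\{F'/h:F\in C_c^\infty(0,1)\}$ exactly when $w'=0$ as a distribution. The closure of this subspace is therefore the orthogonal complement of the constants, and it contains $m$. Choose $F_n\in C_c^\infty(0,1)$ with $F_n'/h\to-\pi^2m$ in $L^2(h\,dx)$. The functions $f_n=F_n/h$ are admissible, and \eqref{eq:key} shows that $f_n\to u_x$ in $L^2(\Omega)$. As $f_n$ does not depend on $y$, we get $u_{xy}=0$. The horizontal and vertical sections of $\Omega$ are intervals, so
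\[
\nabla u=(P(x),Q(y)).
\]
Differentiating the equation in \eqref{eq:neumann} gives $P''=-\mu P$ and $Q''=-\mu Q$.

\emph{Step 3: the boundary condition.} The function $u=-(P'+Q')/\mu$ extends smoothly to $\R^2$, so the weak Neumann condition means that $\nabla u\cdot\nu=0$ almost everywhere on $\partial\Omega$. At any boundary point of a planar convex domain, the normal of each supporting line is a linear combination of the two one-sided limits of $\nu$. By continuity, $\nabla u$ is orthogonal to every such normal. At the points $(\alpha,0)$ and $(\beta,r)$, this gives $Q(0)=Q(r)=0$. Since $r\sqrt\mu<\pi$, it follows that $Q\equiv0$.

Hence $P\not\equiv0$, and the zeros of $P$ are isolated. On the graphs of $a$ and $b$, the Neumann condition now reads $a'P=b'P=0$ almost everywhere. So $a$ and $b$ are constant. Thus $a\equiv0$ and $b\equiv r$, which means that $\Omega=\Int R$.
\end{proof}

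\begin{thebibliography}{CFH+25}

\bibitem[ABF24]{ABF24}
V.~Amato, D.~Bucur, and I.~Fragal\`a, \emph{The geometric size of the fundamental gap}, arXiv:2407.01341 (2024).

\bibitem[CFH+25]{CFHLLS25}
L.~Cavallina, K.~Funano, A.~Henrot, A.~Lemenant, I.~Lucardesi, and S.~Sakaguchi, \emph{Two extremum problems for Neumann eigenvalues}, J. Anal. Math. \textbf{155} (2025), 657--697.

\bibitem[CFKS87]{CFKS87}
H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon, \emph{Schr\"odinger operators with application to quantum mechanics and global geometry}, Springer, Berlin, 1987.

\bibitem[FK25]{FK25}
P.~Freitas and J.~B. Kennedy, \emph{On domain monotonicity of Neumann eigenvalues of convex domains}, Proc. Amer. Math. Soc. \textbf{153} (2025), 5315--5328.

\bibitem[Her60]{Her60}
J.~Hersch, \emph{Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum}, Z. Angew. Math. Phys. \textbf{11} (1960), 387--413.

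\bibitem[LSW26]{LSW26}
X.~Li, J.~Sun, and K.~Wang, \emph{Minimum-area enclosing rectangles and the first Neumann eigenvalue of planar convex domains}, arXiv:2610.23439 (2026).

\bibitem[PS47]{PS47}
W.~Prager and J.~L. Synge, \emph{Approximations in elasticity based on the concept of function space}, Quart. Appl. Math. \textbf{5} (1947), 241--269.

\bibitem[PW60]{PW60}
L.~E. Payne and H.~F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem[Roh21]{Roh21}
J.~Rohleder, \emph{A new approach to the hot spots conjecture}, arXiv:2106.05224 (2021).

\bibitem[Sze54]{Sze54}
G.~Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. \textbf{3} (1954), 343--356.

\bibitem[Wei56]{Wei56}
H.~F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

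\bibitem[WX24]{WX24}
H.~Wang and G.~Xu, \emph{The first Neumann eigenvalue and the width}, arXiv:2407.13984 (2024).

\end{thebibliography}
\end{document}
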